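# Optimal Bounds for Reachability Games on Extended Vector Addition Systems with States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the complexity of zero-reachability games on extended vector addition systems with states depends on the number $k$ of counters. The optimal degree of the running time is $\sqrt{2^k k!}$, up to a factor polynomial in $k$. The same exponent governs the number and the size of the minimal winning configurations, and these lower bounds are unconditional. We also show that the initial credit needed in a game with $n$ states and fixed $k$ is $n^{2k\pm O(1)}$ in the worst case.

## 1 Introduction

An *extended VASS game* (eVASS game) is played on an automaton with $n$ control states and $k$ counters. A transition changes each counter by at most $W$, or reloads it by an arbitrary amount, which is denoted by $\omega$. Player ◇ tries to exhaust some counter, and player □ tries to prevent this forever. The winning region of □ is described by the finite set $Min_\square$ of its minimal elements. Without $\omega$, these games are also known as *multi-dimensional energy games*.

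Brázdil, Jančar and Kučera [2] computed $Min_\square$ in $(k-1)$-exponential time. Jurdziński, Lazić and Schmitz [9] decided the winner of energy games in time $(nW)^{2^{O(k\log k)}}$ by tracking counter values up to $(4nW)^{(3k)^{4k}}$. Colcombet et al. [6] extended the doubly exponential bound to $\omega$-transitions. The known **2-EXPTIME**-hardness [7] rests on repeated squaring, which only yields exponents of the form $2^{\Theta(k)}$.

**Our main results** close this gap. Put
$$E(k)=\sqrt{2^k\,k!}=\Theta\big(k^{1/4}(2k/e)^{k/2}\big).$$

(a) The set $Min_\square$, and hence the winner of any given configuration, is computable in time $(2nW)^{k^{O(1)}E(k)}$. The entries of $Min_\square$ obey the same bound.

(b) For every fixed $k\ge6$, there are games with $O(n)$ states, $W=1$ and no $\omega$, where both the cardinality and the largest entry of $Min_\square$ are at least $n^{E(k)/(6k^2)}$. No deterministic algorithm decides the winner in polynomial time of degree less than $E(k)/(12k^2)$.

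(c) If □ wins from a state with some counter values, then she wins with $(48knW)^{2k+3}$ on every counter. The exponent cannot be lowered below $2k-5$.

(d) The existence of such counter values is decidable in time $(2knW)^{O(k^2)}$. Under the Exponential Time Hypothesis, the exponent must be $\Omega(k^2)$.

The previous bound for (c) was $(4nW)^{2(k+2)^3}$ [9]. For (d), the previous exponent was $O(k^3\log k)$, or $O(k^3)$ for the closely related bounding games [6].

**A proof outline for (a) and the upper bounds in (c), (d).** Player □ splits the play into simple cycles and steers the sum of their effects towards the origin. She rounds the steering direction so that every cycle is either neutral or makes definite progress, and handles the neutral cycles recursively. We measure the cost of rounding by ratios of lattice determinants. These ratios telescope, which gives (c) and (d).

To obtain (a), we move more and more counters into the finite control. Only their *minimal* winning values need to be stored, because □ can put any surplus aside. Consequently, the bound is raised to a power of about twice the number of remaining counters only once for every *two* counters.

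**A proof outline for the lower bounds.** We design a game with loops of length $b$ and $m$ auxiliary counters, in which □ needs two further counters to have sum at least $b^{2m-1}$. This holds however large the auxiliary counters are, so they can be reused without being cleared. The game provides a zero test for the two counters, which can then drive the loops of the next such game. A part of the same gadget encodes satisfiability and gives the lower bound in (d).

**Related work.** The use of half-spaces and cycle decompositions comes from [3, 5, 9, 6], and we take the lossy transitions of Appendix A.1 from [9]. Steering towards the origin goes back to Blackwell [1]. Weighting subspaces by determinants is in the spirit of Kleinbock and Margulis [10].

The induction on the number of stored counters follows [13, 2, 9]. We combine it with the bounds on sorted entries that were used in [11, 14] to lower the exponent for coverability to $2^{O(k)}$. By (b), no such improvement is possible for the present games. Our lower bounds use Lipton's complementary counters [12], challenges by the opponent as in [7], and the folding construction of sawtooth functions familiar from neural networks [15].

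## 2 Definitions

We write $|\cdot|$ for the Euclidean norm of a vector and $\mathbf e_i$ for the $i$-th unit vector.

**Definition 1 (eVASS game).** A *$k$-dimensional eVASS game* $\mathcal M$ has a set $Q=Q_\square\uplus Q_\Diamond$ of $n$ states and a set of transitions $t:p\to q$ with labels $\delta(t)\in(\{-W,\dots,W\}\cup\{\omega\})^k$, where $W\geq 1$. Every state has an outgoing transition. In a configuration $pv\in Q\times\mathbb N^k$, the owner of $p$ selects a transition, replaces each $\omega$ by a non-negative integer, and adds the resulting vector to $v$. Player ◇ wins if a counter ever becomes negative, and □ wins otherwise. A *VASS game* has $W=1$ and no $\omega$.

For $W=1$, adding one to every counter gives the $Z$-reachability games of [2]. We assume that $\omega$ occurs only in transitions of □, since ◇ would replace it by $0$. When constructing VASS games, we tacitly split larger updates into unit steps.

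These games are determined. The winning region $Win_\square$ is upwards closed, and the set $Min_\square$ of its minimal elements is finite. A state $q$ is *viable* if $qv\in Win_\square$ for some $v$. A strategy of ◇ is *counterless* if it fixes one transition in each of his states. We use the following known fact.

**Proposition 2 ([2, Lemma 19]).** *If $q$ is not viable, then ◇ has a counterless strategy that wins from every configuration $qv$.*

Thus $q$ is viable if, against every counterless strategy, □ can produce a non-empty closed walk from $q$ with non-negative effect.

In the *$c$-truncated* game, all counter values above $c$ are lowered to $c$ after each move. This is a finite safety game with $n(c+1)^k$ configurations. If □ wins it from a configuration, she also wins the original game from there.

## 3 The complexity of eVASS games with zero-reachability objectives

The proofs of the statements below are in Appendix A. We begin with the initial credit. Let
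$$c(n,k,W)=(48knW)^{2k+3}.$$

**Theorem 3.** *Let $c=c(n,k,W)$. If $q$ is viable, then □ wins from $q(c,\dots,c)$, even in the $c$-truncated game. Hence the viable states are computable in time $(2knW)^{O(k^2)}$.*

For a set $I$ of counters, let $Win^I\subseteq Q\times\mathbb N^I$ be the projection of $Win_\square$, and let $Min^I$ be the set of its minimal elements. We write $q(a,v)$ for the configuration with values $a$ on $I$ and $v$ outside $I$.

**Definition 4.** The game $\mathcal M_I$ has the states $Min^I\cup\{\top\}$ and the counters outside $I$. The state $\top$ has a loop with label zero, and $qa$ belongs to the owner of $q$. A transition $t$ leaving $q$ induces a transition leaving $qa$, labeled by the restriction of $\delta(t)$, as follows.

- If some instance of $t$ takes $qa$ into $Win^I\smallsetminus Min^I$, the target is $\top$.
- Otherwise, if $t$ takes $qa$ to an element of $Min^I$, this element is the target. In this case $t$ has no $\omega$ on $I$.
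- Otherwise, the transition is omitted.

Entering $\top$ means that □ has gained a spare unit on $I$. The next lemma lets her save such units.

**Lemma 5.** *Every state of $\mathcal M_I$ is viable. Further, let $I\neq\emptyset$, let $L\in\mathbb N$, and let $u,v$ be non-negative vectors such that*

1. *□ wins $\mathcal M_I$ from every state with counter values $u$;*
2. *$q(a,v)\in Win_\square$ whenever $qa\in Win^I$ and some entry of $a$ is at least $L$.*

*Then $q(a,\,v+|I|L\,u)\in Win_\square$ for all $qa\in Win^I$.*

We also need the fact that any single counter can start with a small value.

**Lemma 6.** *Let $q$ be viable and let $i$ be a counter. Then □ wins from $q$ with $nW$ on counter $i$ and $2c(n+1,k,W)^2$ on each other counter.*

An induction on $|I|$ now gives the main upper bound.

**Theorem 7.** *All entries of $Min_\square$ are at most $(144knW)^{O(k^7E(k))}$. The set $Min_\square$ is computable in time $(2nW)^{k^{O(1)}E(k)}$.*

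### 3.1 Lower bounds for VASS games

**Definition 8.** For $b\ge4$ and $m\ge1$, the VASS game $\mathcal G(b,m)$ has counters $z,\bar z,y_0,\dots,y_{m-1}$ and two main states $A,B$. From either main state, the play proceeds as follows.

1. *Exchange.* As often as she likes, □ picks $i<m-1$, decrements $y_{i+1}$, and increments $y_i$ $b$ times. Then, as often as she likes, she picks $i<m-1$, decrements $y_i$ $b$ times, and increments $y_{i+1}$.
2. She then either *switches*, by decrementing $y_{m-1}$ and entering the other main state, or plays a *round* and returns to the same main state.

A round keeps a sign $\sigma$ in the control state. In $A$, it starts by adding $2$ to $y_0$ and setting $\sigma=+1$. In $B$, it starts by subtracting $1$ from $y_0$ and setting $\sigma=-1$. Then, for $i=0,\dots,m-1$ in this order, the following is done $b$ times:

> Subtract $3\sigma$ from $y_i$. Then a new sign is chosen, by □ if $\sigma=+1$ and by ◇ if $\sigma=-1$.

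The round ends by adding $\sigma$ to $z$ and $-\sigma$ to $\bar z$.

The game has $O(bm)$ states. The *capacity* $z+\bar z$ is invariant, and neither exchange loop can run forever without exhausting a counter.

**Lemma 9.** *The state $A$ is viable, and every winning configuration with state $A$ has capacity at least $b^{2m-1}$.*

Taking $m=k-2$ gives the lower bound in (c). Stacking these games gives (b). For $k\ge6$, put
$$h=\lfloor k/2\rfloor-2,\qquad E_0(k)=\prod_{j=1}^h2(k-2j-2)=2^h\,(k-4)!!\,.$$
Since $k!!\ge\sqrt{k!}$, we have $E_0(k)\ge E(k)/(6k^2)$.

**Theorem 10.** *Fix $k\ge6$.*

1. *For every $n\ge4$, there is a $k$-dimensional VASS game with $O(kn+k^2)$ states in which both the cardinality and the largest entry of $Min_\square$ are at least $n^{E_0(k)}$.*
2. *Let $a<E_0(k)/2$. No deterministic multitape Turing machine decides the winner of $k$-dimensional VASS games in time $O(s^a)$. Here $s$ is the input length, with the initial counter values written in binary.*

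The last statement concerns the Exponential Time Hypothesis (ETH) and its strong form (SETH) [8].

**Proposition 11.** *Fix $k\ge2$. If viability in $k$-dimensional VASS games is decidable in time $O(s^a)$, then satisfiability of a CNF formula with $V$ variables is decidable in time $2^{aV/\lfloor k^2/4\rfloor}$ times a polynomial in its length. Hence $a=\Omega(k^2)$ under ETH, and $a\ge\lfloor k^2/4\rfloor$ under SETH.*

## 4 Conclusions, future work

Theorems 7 and 10 determine an exponent of size $2^{\Theta(k\log k)}$ up to a factor polynomial in $k$. We have not determined that factor, the additive constant in (c), or the multiplicative constant in (d). Our lower bounds rely on the choices of ◇, so they do not settle the corresponding questions for one-player games.

## A Proofs

### A.1 A proof of Theorem 3

Delete all non-viable states and the transitions into them. This removes no choice of ◇ in a viable state. For each remaining state $q$, add a state $q^\circ$ of □, redirect all transitions entering $q$ to $q^\circ$, and add *lossy* transitions $q^\circ\to q$ with all labels in $\{-W,\dots,0\}^k$. It suffices to win the truncation of this new game, since omitting the losses can only increase the counters.

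Let $w(t)$ be $\delta(t)$ with each $\omega$ replaced by $0$, and let $\Omega(t)=\mathrm{span}\{\mathbf e_i\mid\delta(t)_i=\omega\}$. We extend both notions to paths by summation. Put $\rho=3knW$, and call an integer vector *short* if its norm is at most $\rho$. There are fewer than $\rho$ states, and $w(C)$ is short for every simple path or cycle $C$.

We decompose a play using a *stack*. Each transition is pushed when it is played. Whenever this creates a cycle, the cycle is removed, and we say that it is *closed*. The stack is always a simple path.

A *flat* is a subspace of $\mathbb R^k$ spanned by short vectors. For a flat $U$, let $\det U$ be the covolume of the lattice $U\cap\mathbb Z^k$ in $U$, with $\det\{0\}=1$. Put
$$\Psi(U)=(16\rho)^{\dim U}/\det U .$$
Let $u\notin U$ be short, and let $u^\perp$ be its component orthogonal to $U$. The lattice generated by $U\cap\mathbb Z^k$ and $u$ has covolume $|u^\perp|\det U$, and it is a sublattice of $(U+\mathbb Ru)\cap\mathbb Z^k$. Therefore
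$$\Psi(U+\mathbb Ru)\ \ge\ \frac{16\rho}{|u^\perp|}\,\Psi(U)\ \ge\ 16\,\Psi(U).\tag{1}$$
In particular, $\Psi\ge1$, and $\Psi(U)\ge16\Psi(U')$ for all flats $U'\subsetneq U$. We write $\mathrm{pr}_U$ for the orthogonal projection onto $U$.

**Lemma 12.** *Let $U$ be a flat and let $\hat y\in U$ have norm one. There is a flat $U'\subsetneq U$ such that, for $\varepsilon=\Psi(U')/(2\Psi(U))$ and $\lambda=\hat y-\mathrm{pr}_{U'}\hat y$,*
$$|\mathrm{pr}_{U'}\hat y|\le\varepsilon\qquad\text{and}\qquad|\lambda\cdot u|\ge15\rho\varepsilon\quad\text{for all short }u\in U\smallsetminus U'.$$

*Proof.* Take a maximal flat $U'\subseteq U$ with $|\mathrm{pr}_{U'}\hat y|\le\Psi(U')/(2\Psi(U))$. The flat $\{0\}$ satisfies this inequality, and $U$ does not. For a short $u\in U\smallsetminus U'$, maximality and (1) give
$$\frac{16\rho\varepsilon}{|u^\perp|}\le|\mathrm{pr}_{U'+\mathbb Ru}\,\hat y|\le\varepsilon+\frac{|\hat y\cdot u^\perp|}{|u^\perp|},$$
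where $u^\perp$ is the component of $u$ orthogonal to $U'$. Now use $\hat y\cdot u^\perp=\lambda\cdot u$ and $|u^\perp|\le\rho$. ∎

Consider sets of transitions $R\subseteq P$ and non-empty finite sets $K_q\subseteq\mathbb R^k$, one for each state. We say that $t:p\to q$ *suits* $x\in K_p$ if $t\in P$ and, in case $t\in R$, the set $x+w(t)+\Omega(t)$ meets $K_q$. The triple $(P,R,K)$ is a *scheme* if every $x\in K_p$ is suited by some transition leaving $p$ when $p\in Q_\square$, and by all of them when $p\in Q_\Diamond$. In particular, $P$ contains all transitions of ◇. An *$R$-cycle* is a simple cycle whose transitions all lie in $R$.

**Lemma 13.** *Let $(P,R,K)$ be a scheme, and let $U$ be a flat containing $w(C)+\Omega(C)$ for every $R$-cycle $C$. Ignore the counters. Starting after any finite path, □ can play within $P$ and record a vector of $w(C)+\Omega(C)$ whenever an $R$-cycle $C$ is closed, so that the sum of the recorded vectors always has norm at most*
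$$\beta(U)=32\rho^2\,\Psi(U)^2.$$

*Proof.* We use induction on $\dim U$. If $U=\{0\}$, any play within $P$ will do. Otherwise, □ plays in phases. Let $y\in U$ be the recorded sum at the start of a phase. Let $\hat y=y/|y|$, or any vector of norm one in $U$ if $y=0$. Take $U',\varepsilon,\lambda$ from Lemma 12, and note that $\varepsilon\le1/32$ and $|\lambda|\le 1$.

*A scheme for $U'$.* Let $f_q=\max_{x\in K_q}\lambda\cdot x$, and let $K'_q$ be the set of maximizers. Call a transition $t:p\to q$ of $R$ *free* if $\Omega(t)$ is not orthogonal to $\lambda$. Call any other transition of $R$ *good*, *tight* or *bad* according as $f_p+\lambda\cdot w(t)-f_q$ is negative, zero or positive. Let $P'$ be $P$ without the bad transitions, and let $R'$ be the set of tight transitions.

Suppose that $t$ suits $x\in K'_p$ in $(P,R,K)$. If $t\notin R$ or $t$ is free, then $t\in P'\smallsetminus R'$. Otherwise, some $x'\in K_q$ lies in $x+w(t)+\Omega(t)$, and
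$$f_p+\lambda\cdot w(t)=\lambda\cdot x'\le f_q.$$
So $t$ is not bad, and if it is tight then $x'\in K'_q$. Hence $(P',R',K')$ is a scheme.

For an $R'$-cycle $C$, the vector $w(C)$ and the unit vectors spanning $\Omega(C)$ are short, lie in $U$, and are orthogonal to $\lambda$. By Lemma 12, they lie in $U'$.

*One phase.* Player □ starts the strategy that the induction hypothesis provides for $(P',R',K')$ and $U'$. The $R$-cycles $C$ closed during the phase are of three kinds.

(i) $C$ is an $R'$-cycle. She records the vector prescribed by the induction hypothesis. The sum of these vectors lies in $U'$ and has norm at most $\beta(U')$.

(ii) $C$ contains a bad transition. She records $w(C)$. Bad transitions are not played during the phase, so this one was on the stack when the phase began. Hence there are at most $\rho$ such cycles, and their sum has norm at most $\rho^2$.

(iii) $C$ contains no bad transition, and some free or good one. If none is free, she records $v=w(C)$. Summing along $C$ gives $\lambda\cdot v<0$, so $\lambda\cdot v\le-15\rho\varepsilon$. If some transition is free, there is $\mathbf e_i\in\Omega(C)$ with $\lambda_i\ne0$, and so $|\lambda_i|\ge15\rho\varepsilon$. She then records $v=w(C)-\mathrm{sgn}(\lambda_i)\,\mathbf e_i/\varepsilon$, for which $\lambda\cdot v\le-14\rho$.

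In both cases of (iii), we have $|v|\le\rho/\varepsilon$ and $\lambda\cdot v\le-4\varepsilon|v|$. As $|\hat y-\lambda|\le\varepsilon$, it follows that $\hat y\cdot v\le-3\varepsilon|v|$.

Let $\ell$ be the sum of the norms of the vectors of kind (iii) recorded in this phase. The phase ends as soon as $\ell$ reaches $\Lambda=\beta(U')+\rho^2/\varepsilon$, and it may last forever. Thus $\ell\le2\Lambda$ throughout. Moreover,
$$\frac\Lambda\varepsilon=64\rho^2\Psi(U)\Psi(U')+4\rho^2\frac{\Psi(U)^2}{\Psi(U')^2}\le 8\rho^2\Psi(U)^2=\frac{\beta(U)}4 .$$
So the sum $\Delta$ of all vectors recorded in the phase always satisfies $|\Delta|\le\Lambda+\ell\le\varepsilon\beta(U)$. At the end of the phase we have $\ell\ge\Lambda$, and hence
$$\hat y\cdot\Delta\le\varepsilon\beta(U')+\rho^2-3\varepsilon\ell=\varepsilon\Lambda-3\varepsilon\ell\le-\varepsilon(\Lambda+\ell)\le-\varepsilon|\Delta|.$$

If $|y|\ge\beta(U)/2$, this gives
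$$|y+\Delta|^2\le|y|^2-\varepsilon\beta(U)|\Delta|+|\Delta|^2\le|y|^2.$$
Otherwise, $|y+\Delta|\le\frac34\beta(U)$. Therefore the recorded sum has norm at most $\frac34\beta(U)$ at the start of every phase, and at most $\beta(U)$ at all times. ∎

*Proof of Theorem 3.* Let $H$ bound the entries of $Min_\square$ in the original game. Lowering to $H$ all entries above $H$ preserves membership in $Win_\square$. Put
$$K_q=\{x\in\{0,\dots,H\}^k\mid qx\in Win_\square\},\qquad K_{q^\circ}=\{x\in\{0,\dots,H+W\}^k\mid qx\in Win_\square\}.$$
Let both $P$ and $R$ consist of all transitions. This is a scheme, because □ can follow a winning move, reload counters exactly to $H$, and use the lossy transitions to truncate at $H$. Apply Lemma 13 with $U=\mathbb R^k$. Here $\beta=32\rho^2(16\rho)^{2k}$ and $c=(16\rho)^{2k+3}=128\rho\beta$.

Player □ follows the resulting strategy in the $c$-truncated game, and uses each $\omega$ to fill the counter to $c$. Fix a counter $i$ and a moment of the play, and consider the segment since counter $i$ last had the value $c$. In this segment, the counter is neither reloaded nor truncated. Its change is thus the sum of $w(C)_i$ over the cycles closed in the segment, up to an error of $2\rho$ for the initial and final stacks.

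The vectors recorded for these cycles have a sum of norm at most $2\beta$. The $i$-th entry of such a vector equals $w(C)_i$ unless $\mathbf e_i\in\Omega(C)$. Each exceptional cycle uses a transition of the initial stack, so there are at most $\rho$ of them. For each one, the difference is at most $2\beta+\rho$. Hence the counter is at least
$$c-2\rho-2\beta-\rho(2\beta+\rho)\ge0 .$$
Solving the $c$-truncated game gives the time bound. ∎

### A.2 Proofs of Lemma 5 and Lemma 6

*Proof of Lemma 5.* Moves of ◇ preserve $Win^I$, so none of them is omitted in $\mathcal M_I$. Given $qa\in Min^I$, take a winning strategy from some $q(a,v')$. Its plays stay in $Win_\square$, so □ can copy it in $\mathcal M_I$ until $\top$ is reached. Hence $qa$ is viable.

For the second claim, we prove the following by induction on $r$:

> If $qa\in Win^I$ and the entries of $s\in\mathbb N^I$ sum to at least $|I|L-r$, then $q(a+s,\,v+ru)\in Win_\square$.

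The lemma is the case $r=|I|L$, $s=0$. For $r=0$, some entry of $s$ is at least $L$, and assumption 2 applies.

Let $r>0$. By moving any excess into $s$, we may assume that $qa\in Min^I$. Player □ sets aside $s$ and $v+(r-1)u$, and follows her winning strategy in $\mathcal M_I$ from $qa$ with values $u$. If $\top$ is never reached, she wins. Otherwise, with a suitable choice for the $\omega$'s on $I$, the play reaches a configuration at least $q'(a'+s,\,v+(r-1)u)$ with $q'a'\in Win^I\smallsetminus Min^I$. Then $q'(a'-\mathbf e_i)\in Win^I$ for some $i\in I$, and the induction hypothesis applies with $s+\mathbf e_i$. ∎

*Proof of Lemma 6.* For a viable state $p$, let $\tau(p)$ be the least value with $p\,\tau(p)\in Win^{\{i\}}$. Choose $H$ such that every viable $p$ is winning with $\tau(p)$ on counter $i$ and $H$ elsewhere.

Suppose that $\tau(p)>nW$ for some $p$. Then one of the $n$ intervals $[g+1,g+W]$, where $g=0,W,\dots,(n-1)W$, contains no value of $\tau$. Call a viable state *high* if its value exceeds $g+W$, and *low* if its value is at most $g$.

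Start in $p$ with $\tau(p)-1$ on counter $i$ and $2H$ elsewhere. Let □ copy a winning strategy for the values $\tau(p)$ and $H$. The other counters stay at least $H$. While the states are high, counter $i$ stays at least $g+W$. If a low state is entered, counter $i$ is still at least $g$, so the configuration is winning. This contradicts the minimality of $\tau(p)$.

Thus $\tau(q)\le nW$, which settles the case $k=1$. For $k>1$, put $c=c(n+1,k,W)$ and apply Lemma 5 with $I=\{i\}$, $L=c$ and $u=v=(c,\dots,c)$. Both assumptions follow from Theorem 3, since $\mathcal M_I$ has at most $n+1$ states. Finally, $c+c^2\le2c^2$. ∎

### A.3 A proof of Theorem 7

Put $N=144knW$ and $\mu_j=2(k-j)+16$. Define
$$\alpha_{-3}=k,\qquad\alpha_{j+1}=\lceil\alpha_j\sqrt{\mu_j}\,\rceil\quad(-3\le j<k).$$
Since the $\mu_j$ decrease and exceed $16$, we have
$$\alpha_{j+1}\ge4\alpha_j,\qquad\alpha_{j+1}\ge\mu_j\alpha_{j-1}.\tag{2}$$
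The ceilings contribute a factor of at most $\prod_j(1+1/\alpha_j)=O(1)$. Hence
$$\alpha_k=O\big(k\sqrt{2^k(k+11)!}\big)=O(k^7E(k)).$$

We prove the following by induction on $j=0,\dots,k-1$. Whenever $|I|=j$ and $qa\in Win^I$, the configuration $q(a,v)$ is winning in each of these cases:

- $(A_j)$ all entries of $v$ are at least $N^{\alpha_{j+1}}$;
- $(B_j)$ one entry of $v$ is at least $N^{2\alpha_j}$, and all others are at least $N^{3\alpha_{j+1}}$.

For $j=0$, this follows from Theorem 3 and Lemma 6, because $c(n+1,k,W)\le N^{2k+3}\le N^{\alpha_1}$. Now let $j\ge1$.

*The size of $Min^I$.* Let $qa\in Min^I$, and let $x_1\le\dots\le x_j$ be the sorted entries of $a$. Then
$$x_r\le N^{\alpha_r}\qquad(1\le r\le j).\tag{3}$$
Indeed, otherwise $(A_{r-1})$, applied to the first $r-1$ entries, would let us lower $x_r,\dots,x_j$ to $N^{\alpha_r}$ within $Win^I$. In the same way, for $j\ge3$, statement $(B_{j-3})$ shows that
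$$x_{j-2}\le N^{2\alpha_{j-3}}\qquad\text{or}\qquad x_{j-1}\le N^{3\alpha_{j-2}}.$$
By minimality, $qa$ is determined by $q$ and the positions and values of $x_1,\dots,x_{j-1}$. For $j\ge3$, we therefore obtain
$$\begin{aligned}|Min^I|&\le n(2k)^{j-1}N^{\alpha_1+\dots+\alpha_{j-3}}\big(N^{2\alpha_{j-3}+\alpha_{j-1}}+N^{4\alpha_{j-2}}\big)\\&\le n(2k)^jN^{\alpha_{j-1}+4\alpha_{j-3}}.\end{aligned}$$
For $j\le2$, the last bound follows directly from (3). As $j+1\le k\le\alpha_{j-3}$, we get
$$48k\,(|Min^I|+2)\,W\le X:=N^{\alpha_{j-1}+5\alpha_{j-3}}.$$

*The credit in $\mathcal M_I$.* Put $C=X^{2(k-j)+3}$. By (2), we have $\alpha_{j-1}\ge\mu_j\alpha_{j-3}$, and so
$$C\le N^{(2(k-j)+8)\alpha_{j-1}}\le N^{\alpha_{j+1}-8\alpha_{j-1}}.$$
By Theorem 3, □ wins $\mathcal M_I$ from every state with $C$ on all counters. By Lemma 6, she also wins with $X$ on any one counter and $2C^2$ on the others.

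*Proof of $(A_j)$.* Apply Lemma 5 with $u=(C,\dots,C)$, with $L=N^{2\alpha_{j-1}}$, and with all entries of $v$ equal to $N^{3\alpha_j}$. Assumption 2 is $(B_{j-1})$, applied to $I$ without the counter that has reached $L$. The resulting values are
$$N^{3\alpha_j}+jN^{2\alpha_{j-1}}C\le N^{\alpha_{j+1}}.$$

*Proof of $(B_j)$.* Apply Lemma 5 with $u$ equal to $X$ on the chosen counter and $2C^2$ elsewhere. Let $L$ and all entries of $v$ be $N^{\alpha_j}$. Assumption 2 now follows from $(A_{j-1})$. By (2), the resulting values satisfy
$$N^{\alpha_j}(1+jX)\le N^{2\alpha_j},\qquad N^{\alpha_j}(1+2jC^2)\le N^{3\alpha_{j+1}}.$$

This completes the induction. The argument for (3) now applies also to $j=k$, so all entries of $Min_\square$ are at most $N^{\alpha_k}$. Truncation at this value preserves $Win_\square$. Hence the winning region of the $N^{\alpha_k}$-truncated game is exactly the restriction of $Win_\square$. We solve this finite game and extract the minimal elements in time $N^{O(k\alpha_k)}\le(2nW)^{k^{O(1)}E(k)}$. ∎

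### A.4 A proof of Lemma 9

Let $y=\sum_ib^iy_i$. Exchanges preserve $y$, and a switch decreases it by $b^{m-1}$.

For $\theta\in\mathbb R$, obtain $f(\theta)$ from $\theta$ by applying the map $x\mapsto|x|-3b^i$ exactly $b$ times, for $i=m-1,\dots,0$ in this order. View a round as a finite game, with the counters unrestricted, in which □ maximizes and ◇ minimizes the change of $\theta z+y$. By backward induction, the value with $r$ repetitions left is $\sigma$ times the result of the first $r$ maps. Thus a round has value
$$f(\theta)+2\ \text{ in }A,\qquad-f(\theta)-1\ \text{ in }B.\tag{4}$$

*Viability.* Fix a counterless strategy of ◇. Let $D$ be the finite set of changes $(\Delta z,\Delta y)$ that □ can produce in one round, in $A$ or in $B$. The values in (4) sum to $1$, so $\max_D(\theta\Delta z+\Delta y)\ge1/2$ for every $\theta$. By linear programming duality, some rational convex combination of $D$ has $\Delta z=0$ and $\Delta y\ge1/2$.

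Take a large integer multiple of this combination. Play its $A$-rounds, switch, play its $B$-rounds, and switch back. This closed walk has $\Delta z=\Delta\bar z=0$ and $\Delta y\ge0$. By inserting exchanges, we can make its effect on $y_{m-1},\dots,y_1$ zero, one counter after another. Its effect on $y_0$ is then $\Delta y\ge0$. So $A$ is viable by Proposition 2.

*Capacity.* If $|x|\le bd$, then $b$ applications of $x\mapsto|x|-d$ lead into $[-d,0]$. Hence $f(3j)\in\{-3,0\}$ for all integers $j$ with $|j|\le b^m$. These two values alternate, because $f(3j)-3j$ has constant parity.

Suppose that $A$ has a winning configuration of capacity $S$. Then so does $B$, by switching. For $q\in\{A,B\}$, let $g_q(\theta)$ be the minimum of $\theta z+y$ over the winning configurations with state $q$ and capacity $S$. Each $g_q$ is concave and piecewise linear, with slopes in $[0,S]$.

Let $f(\theta)=-3$, and follow a winning strategy from a configuration attaining $g_A(\theta)$. After the exchanges, □ must switch. Otherwise, by (4), ◇ could force a winning configuration in $A$ with a smaller value of $\theta z+y$. Hence $g_A(\theta)-g_B(\theta)\ge b^{m-1}$. Symmetrically, $f(\theta)=0$ implies $g_A(\theta)-g_B(\theta)\le-b^{m-1}$.

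Consider the second differences $g(3j-3)-2g(3j)+g(3j+3)$ for $|j|<b^m$. They are non-positive for both $g_A$ and $g_B$. For at least $b^m-1$ indices $j$, we have $f(3j)=-3$. At these indices, the second difference of $g_A-g_B$, and hence that of $g_A$, is at most $-4b^{m-1}$. On the other hand, the second differences of $g_A$ telescope to a sum of at least $-3S$. Therefore
$$3S\ge4b^{m-1}(b^m-1)\ge3b^{2m-1}.\qquad∎$$

### A.5 A proof of Theorem 10

Put $m_j=k-2j-1$. We use a *fuel* counter $\varphi$, pairs $(z_j,\bar z_j)$ for $1\le j\le h$, and $m_h\ge3$ further counters. On level $j$, the $m_j$ counters other than $\varphi$ and the first $j$ pairs serve as $y_0,\dots,y_{m_j-1}$.

Let $b_0=n$. Let $S_j$ be the least capacity of a winning configuration with state $A$ in $\mathcal G(b_{j-1},m_j)$. Write $S_j=2b_j+\pi_j$ with $\pi_j\in\{0,1\}$. Lemma 9 gives $b_j\ge b_{j-1}^{2m_j-2}$, and so $b_h\ge n^{E_0(k)}$.

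We describe the game by programs. The construct **loop** lets □ repeat its body any number of times. Every such loop decreases a counter, so she loses by staying in it forever. Below, $u$ is one counter of the $j$-th pair and $\bar u$ is the other.

- $Cap_j$: Using two loops, □ moves units from $z_j$ to $\bar z_j$ and then back. Next comes **loop** {decrement $\varphi$; increment all $y_i$}. Then $\mathcal G(b_{j-1},m_j)$ is played from $A$, with the $j$-th pair as $(z,\bar z)$.
- $Zero_j(u)$: **loop** {decrement $\bar u$; add $2$ to $u$}; add $\pi_j$ to $u$; go to $Cap_j$.
- **assert** $u=0$: Player ◇ either lets the play continue or jumps to $Zero_j(u)$, from which it never returns.

In $Cap_1$, each instruction "do $X$ $b_0$ times" is unrolled. In $Cap_j$ with $j>1$, the instruction "do $X$ $b_{j-1}$ times" is implemented by

> **loop** {move a unit from $\bar z_{j-1}$ to $z_{j-1}$}; **assert** $\bar z_{j-1}=0$;
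>
> **loop** {move a unit from $z_{j-1}$ to $\bar z_{j-1}$; $X$}; **assert** $z_{j-1}=0$.

Such instructions are never nested in $\mathcal G$. The whole game has $O(kn+k^2)$ states.

**Claim.** *For each $j$ there is a number $F_j$ such that the following holds whenever $z_i+\bar z_i=b_i$ for all $i<j$.*

1. *From $Cap_j$, player □ wins if $z_j+\bar z_j\ge S_j$ and $\varphi\ge F_j$. She loses if $z_j+\bar z_j<S_j$.*
2. *Suppose also that $z_j+\bar z_j=b_j$. From $Zero_j(u)$, she wins if $u=0$ and $\varphi\ge F_j$. She loses if $u>0$.*

*Proof.* Item 2 follows from item 1, because the largest capacity with which □ can enter $Cap_j$ is $2\bar u+u+\pi_j=S_j-u$.

For item 1, we use induction on $j$. The sums of the lower pairs are intact at every assertion in $Cap_j$. So ◇ wins by challenging a false assertion, and he loses by challenging a true one if $\varphi\ge F_{j-1}$ (put $F_0=0$). Player □ can always keep the assertions true. As long as she does, the play faithfully simulates $\mathcal G(b_{j-1},m_j)$.

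If the capacity is below $S_j$, then ◇ wins that game for all values of the $y_i$. Otherwise, a fixed amount of fuel lets □ dominate a fixed winning configuration of capacity $S_j$. Let $F_j$ be this amount plus $F_{j-1}$. ∎

*Part 1.* Start in $Cap_h$ with correct lower pairs, enough fuel, and $(z_h,\bar z_h)=(r,S_h-r)$, where $0\le r\le S_h$. This configuration is winning. Every minimal winning configuration below it has the same values of $z_h$ and $\bar z_h$, since otherwise restoring the other counters would contradict the Claim. So $Min_\square$ has more than $S_h$ elements and contains the entry $S_h$.

*Part 2.* Consider a deterministic one-tape machine that halts within $n^{E_0(k)}\le b_h$ steps on inputs of length $n$. Assume that its tape is one-way infinite, that a halting configuration repeats forever, and that acceptance is indicated by a fixed content of cell $0$. The content of a cell includes the machine's state if the head is there. We simulate the usual tableau game [4].

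Use the $h$-th pair to store a time $t$, and two of the further counters to store a position $p$. Both pairs have sum $b_h$. The second pair gets its own copies of $Cap_h$ and $Zero_h$, with the roles of the two pairs exchanged. To branch on whether $u=0$, player □ either asserts $u=0$, or decrements and then increments $u$. Given enough fuel, this is an exact test by the Claim.

The control state holds a claimed content of cell $p$ at time $t$. Initially $t=b_h$, $p=0$, and the claim is the accepting content. While $t>0$, player □ names contents of the cells $p-1,p,p+1$ at time $t-1$ that produce the claimed content. Cell $p-1$ is omitted when $p=0$, and she loses if no such contents exist. Player ◇ selects one of them as the new claim, and $t,p$ are updated. Note that $p\le b_h-t$ throughout.

When $t=0$, the value $p$ is counted down through $O(n)$ states that encode the input, and the claim is checked. By induction on $t$, player □ wins exactly when the claim is true. The game has $O(n)$ states and transitions.

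Now suppose that the winner is decidable in time $O(s^a)$, where without loss of generality $1\le a<E_0(k)/2$. By Theorem 7, a known polynomial in $n$ bounds all the $S_j$ and is also a sufficient amount of fuel. The program $Cap_j$ depends only on $n$ and $\pi_1,\dots,\pi_{j-1}$. So we can compute $S_1,\dots,S_h$ in turn by binary search, using item 1 of the Claim and $O(\log n)$ calls to the assumed algorithm. One more call decides acceptance. The total time is $n^a(\log n)^{O(1)}$.

Choose a rational $a'$ with $a<a'<E_0(k)/2$. Every language in $\mathrm{DTIME}(n^{a'})$ has a one-tape machine running in time $O(n^{2a'})$, which is at most $n^{E_0(k)}$ for large $n$. Every such language is thus decidable in time $n^a(\log n)^{O(1)}$, contradicting the time hierarchy theorem. ∎

### A.6 A proof of Proposition 11

Let $r=\lfloor k/2\rfloor$, $r'=k-r$, $\ell=\lceil V/(rr')\rceil$ and $T=r'\ell$. After padding, name the variables $X_{i,t}$, where $1\le i\le r$ and $1\le t\le T$. Writing $T-t=(j-1)\ell+d$ with $0\le d<\ell$, put $w_t=2^d\mathbf e_{r+j}$.

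In the root state, □ selects a clause and ◇ selects one of its literals. The literal $X_{i,t}$ leads to a state $(i,t,-1)$, and its negation leads to $(i,t,+1)$. For $t\ge1$, the state $(i,t,\sigma)$ adds $-\sigma w_t$ and moves to $(i,t-1,\sigma')$. Here $\sigma'$ is chosen by □ if $\sigma=+1$, and by ◇ otherwise. The state $(i,0,\sigma)$ adds $\sigma\mathbf e_i$ and returns to the root. With unit steps, the size of the game is $2^\ell$ times a polynomial in the length of the formula.

For $\lambda\in\mathbb R^k_{\ge0}$, define
$$f_{i,0}=\lambda_i,\qquad f_{i,t}=|f_{i,t-1}|-\lambda\cdot w_t.$$
Let □ maximize and ◇ minimize the $\lambda$-weighted effect until the next visit to the root. The state $(i,t,\sigma)$ then has value $\sigma f_{i,t}$. Let $F(\lambda)$ be the value of the root.

If $F(\lambda)<0$ for some $\lambda\geq 0$, then ◇ decreases the $\lambda$-weighted sum of the counters by a fixed amount in every pass, so the root is not viable. Otherwise, fix a counterless strategy of ◇. By linear programming duality, the effects of the passes available to □ have a rational convex combination that is non-negative in every component. The root is then viable by Proposition 2.

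It remains to show that the formula is satisfiable iff $F(\lambda)<0$ for some $\lambda\ge0$. If $F(\lambda)<0$, then making $X_{i,t}$ true exactly when $f_{i,t}>0$ satisfies every clause.

Conversely, take a satisfying assignment. Put $\lambda_{r+j}=2^{(j-1)\ell}$, so that $\lambda\cdot w_t=2^{T-t}$. Define the numbers $f_{i,t}$ backwards by
$$|f_{i,T}|=\tfrac12,\qquad|f_{i,t-1}|=f_{i,t}+2^{T-t}.$$
For $t\ge1$, take $f_{i,t}$ positive exactly when $X_{i,t}$ is true, and take $f_{i,0}$ positive. Inductively $0<|f_{i,t}|<2^{T-t}$, so this is well defined. Setting $\lambda_i=f_{i,0}$ gives $F(\lambda)<0$. Since $rr'=\lfloor k^2/4\rfloor$, the time bound follows. ∎
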